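\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[P\'olya's urns on Euclidean lattices]{P\'olya's urns on Euclidean lattices:\\
correlations and the near-critical scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Put a bin on every site of $\Z^d$. At each step, every edge hands one ball to one of its endpoints,
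with odds given by the $\alpha$-th powers of their contents. Bena\"im, Benjamini, Chen and Lima asked
how the contents are correlated, in terms of $\alpha$ and of the number $n$ of steps. We answer this in
every dimension, for all $\alpha\le1$ and throughout the transition $\alpha\downarrow1$.

At $\alpha=1$ the relative fluctuations have order $(\log n)^{-d/4}$, and on the scale $\sqrt{\log n}$
they converge, up to alternating signs, to the Bargmann--Fock field. As $\alpha\downarrow1$, the bins
that grow forever form checkerboard domains of size $\frac12\sqrt{|\log(\alpha-1)|/(\alpha-1)}$, and
this final pattern converges to the sign of the Bargmann--Fock field. A second transition occurs at
$\alpha=1/2$. The proof combines a hidden conservation law with decay estimates for an
infinite-dimensional vector field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

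Let $d\ge1$ and $\alpha>0$. Each site $i\in\Z^d$ holds a bin, which contains $B_i(n)$ balls after step
$n$, with $B_i(0)=1$. At step $n+1$ every edge $\{i,j\}$ of the lattice independently gives a new ball
to one of its endpoints, and it chooses $i$ with probability
\begin{equation}\label{rule}
p_{ij}=\frac{B_i(n)^\alpha}{B_i(n)^\alpha+B_j(n)^\alpha}\,\cdot
\end{equation}
This is the P\'olya's urn with graph based interactions of Bena\"im, Benjamini, Chen and Lima
\cite{BBCL}. Problem 11.4 of \cite{BBCL} asks for the correlations between the bins on a Euclidean
lattice, as a function of $\alpha$ and $n$. Here we find them, together with the scaling limit of the
process, up to and through the critical value $\alpha=1$.

The mean of $B_i(n)$ is $m_n=1+dn$. Let $\sigma_i=(-1)^{i_1+\cdots+i_d}$ be the parity of $i$. The
{\it Bargmann--Fock field} is the centered Gaussian field $\Psi$ on $\R^d$ with
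\[
\E[\Psi(y)\Psi(y')]=e^{-|y-y'|^2/2}.
\]
Convergence of random fields always means convergence of finite-dimensional distributions. The first
result includes the critical case.

\begin{theorem}\label{thm critical}
Let $1/2<\alpha\le1$. There is $\chi(d,\alpha)\in(0,\infty)$ such that, with
\[
\ell_n=\sqrt{\tfrac\alpha d\log n}\quad\text{ and }\quad
V_n=\chi(d,\alpha)\,m_n^{2\alpha}\,(2\pi\ell_n^2)^{-d/2},
\]
the following hold as $n\to\infty$.
\begin{enumerate}[(a)]
\item Uniformly in $i,j\in\Z^d$,
\[
\Cov(B_i(n),B_j(n))=\sigma_i\sigma_jV_n\left(e^{-|i-j|^2/2\ell_n^2}+o(1)\right).
\]
\item The field $y\mapsto\sigma_i(B_i(n)-m_n)/\sqrt{V_n}$, $i=\lfloor\ell_ny\rfloor$, converges to
$\Psi$.
\end{enumerate}
\end{theorem}

In particular, when $\alpha=1$ the ratio $B_i(n)/m_n$ approaches $1$ in mean square at the exact rate
$(\log n)^{-d/4}$. This is a lattice counterpart of Problem 11.3 of \cite{BBCL}.

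When $\alpha>1$ a bin can stop growing. Say that $i$ {\it survives} if $B_i(\infty)=\lim_nB_i(n)$ is
infinite. Put $\tau_i=\sigma_i$ if $i$ survives, and $\tau_i=-\sigma_i$ otherwise. Thus $\tau$ is
constant on a region exactly when the survivors form one of the two checkerboards there. Our main result
describes this final state. Let
\[
\xi=\xi(\alpha)=\frac12\sqrt{\frac{|\log(\alpha-1)|}{\alpha-1}}\,\cdot
\]

\begin{theorem}\label{thm final}
In every dimension $d\ge1$, the following hold as $\alpha\downarrow1$.
\begin{enumerate}[(a)]
\item The probability that $\tau$ is constant on a given finite set tends to $1$.
\item The field $y\mapsto\tau_{\lfloor\xi y\rfloor}$ converges to $\sgn\Psi$.
\item If $y\in\R^d$ and $i=\lfloor\xi y\rfloor$, then
\[
\limsup_{n\to\infty}\left|\sigma_i\Corr(B_0(n),B_i(n))-\frac2\pi\arcsin e^{-|y|^2/2}\right|
\longrightarrow0.
\]
\end{enumerate}
\end{theorem}

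So the correlation length diverges with exponent $1/2$ and a logarithmic correction, and even its
prefactor is independent of $d$. Theorem \ref{thm final} follows from a statement that covers the whole
critical window, with no relation imposed between $\alpha$ and $n$. Define
\[
Z_i(n)=\sigma_i\int_{B_{i+e_1}(n)}^{B_i(n)}r^{-\alpha}\,dr,
\]
where $e_1,\ldots,e_d$ is the standard basis.

\begin{theorem}\label{thm window}
Let $(\alpha,n)$ run along any sequence with $\alpha\ge1$, $\alpha\to1$ and $n\to\infty$, where
$n=\infty$ is allowed if $\alpha>1$. Put $\ell=\min\{\sqrt{(\log n)/d},\,\xi\}$, with $\xi(1)=\infty$.
Then the field
\[
y\mapsto\frac{(2\pi\ell^2)^{d/4}}{2\sqrt{\chi(d,1)}}\,Z_{\lfloor\ell y\rfloor}(n)
\]
converges to $\Psi$.
\end{theorem}

For $n=\infty$ this says that the final state retains all of $\Psi$: the positions of the bins that stop
growing give its sign, and their contents give its modulus. For instance, the smaller of two given
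adjacent bins ends with $\exp\{(1+\frac d4+o(1))|\log(\alpha-1)|/(\alpha-1)\}$ balls, in probability.

The last result treats the remaining exponents. Let $\Delta f_i=\sum_{j\sim i}(f_j-f_i)$, let
$A=I+\Delta/4d$ be the transition operator of the lazy random walk, and let $g_n$ be the convolution
kernel of $\int_0^{\log m_n}Ae^{r(2\alpha A-I)}dr$.

\begin{theorem}\label{thm small}
Let $0<\alpha\le1/2$. Uniformly in $i,j$,
\[
\Cov(B_i(n),B_j(n))=\sigma_i\sigma_jm_n\left(g_n(i-j)+o(g_n(0))\right).
\]
The field $i\mapsto\sigma_i(B_i(n)-m_n)/\sqrt{m_ng_n(0)}$ converges to the centered Gaussian field on
$\Z^d$ with covariance $\lim_ng_n(i-j)/g_n(0)$.
\end{theorem}

If $\alpha<1/2$ or $d\ge3$, then $g_n$ converges to the kernel of $A(I-2\alpha A)^{-1}$. It decays
exponentially when $\alpha<1/2$. When $\alpha=1/2$ it agrees off the diagonal with the covariance of a
Gaussian free field. If $\alpha=1/2$ and $d=1,2$, then $g_n(0)$ has order $\sqrt{\log n}$ and
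$\log\log n$ respectively, and $g_n(i)/g_n(0)\to1$.

Earlier work on this model concerns laws of large numbers. On finite graphs, convergence for $\alpha<1$
is proved in \cite{BBCL}, and the case $\alpha=1$ was completed in \cite{CL,Lima}. Angel, Hermon and Yao
obtained convergence for $\alpha<1$ on infinite trees, in continuous time (see the account in
\cite{Qin}). In the closely related WARM model \cite{HHKR}, the bins sit on the edges. For WARM on
infinite graphs, convergence for $\alpha<1$ is studied in \cite{CH} and settled in \cite{Qin}, and
independently by Angel, Hermon and Yao. The surviving edges for $\alpha>1$ are studied in
\cite{HHK,HHK3}. Fluctuation theorems, with a threshold at $1/2$, are well known for finite systems of
urns \cite{CDM,Janson}, and Theorem \ref{thm small} is of that classical type. We know of no earlier
spatial scaling limit for either model.

The closest analogue of Theorem \ref{thm final} is due to Hairer, L\^e and Rosati \cite{HLR}. They show
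that the Allen--Cahn equation with small Gaussian initial data develops fronts on the nodal set of a
Bargmann--Fock field, which then move by mean curvature. The mechanism that produces the logarithm in
$\xi$ is the same as theirs. There are two differences. Our randomness enters during the first few steps
and has order one, so we must prove that the system reaches a linear regime at all. And our fronts
freeze, so that $\Psi$ is still visible at $n=\infty$.

The proof has three parts. First, the alternating sum of $\int_1^{B_i}r^{-\alpha}dr$ is locally
conserved, up to a martingale and a summable error. As the process is monotone, Newman's covariance
inequality \cite{Newman} shows that this quantity looks like white noise of positive variance $\chi$ on
large scales (Section \ref{section conservation}). The change of variables is the one behind Rubin's
construction \cite{Davis}, and it is also used in \cite{Qin}.

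Second, in logarithmic time the process follows an ODE. In the conserved variable the ODE is a
degenerate nonlinear diffusion, and it contracts $L^1$ distances, as monotone conservative systems do
\cite{CT} (Section \ref{section dynamical}). We prove that it is close to the heat equation, with an
error smaller than the fluctuations (Section \ref{section linear}). For this we adapt the use of Nash and
Efron--Stein inequalities in stochastic homogenization \cite{GNO,Mourrat}.

Third, for $\alpha>1$ the relative fluctuations grow like $n^{\alpha-1}(\log n)^{-d/4}$, and they reach
order one when $\log n\approx d\xi^2$. We show that the total flux after this moment is too small to
alter the pattern (Section \ref{section transition}).

We do not obtain the asymptotics of correlations for a fixed $\alpha>1$. This and other questions are
collected at the end.

\section{Preliminaries}

Throughout, $\alpha\le2$ and $\eps=\alpha-1$. Positive constants $c,C$ may change from line to line.
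They depend on $d$ and on auxiliary exponents such as $p$. {\it They depend on $\alpha$ only when
$\alpha<1$.} We write $|f|_r$ and $\ip fg$ for the $\ell^r$ norm and the pairing on $\Z^d$, and
$\|\cdot\|_p$ for the norm of $L^p(\P)$. For a random field, $\|X\|_p=\sup_i\|X_i\|_p$. Convolution
operators are identified with their kernels, so $\|PX\|_p\le|P|_1\|X\|_p$. The symbol $\nabla$ stands for
any nearest neighbor difference.

\subsection{Construction and monotonicity}

Let $U_{k,l}(n)$ be independent uniform variables on $[0,1]$. The edge $\{k,k+e_l\}$ gives its ball to
$k$ at step $n+1$ if $U_{k,l}(n+1)\le p_{k,k+e_l}$. Let $U_k$ collect the variables with first index $k$,
and let $\F_n$ be generated by the first $n$ steps. Each $B_i(n)$ depends on finitely many variables.
Call a field {\it stationary} if it is a function of $(U_k)$ that commutes with translations. Since
$B(n)$ is stationary, $\E B_i(n)=m_n$.

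Replace $U_{k,l}$ by $1-U_{k,l}$ at even sites $k$. In these variables, $\sigma_iB_i(n+1)$ is a
nondecreasing function of $(\sigma_jB_j(n))_j$ and of the variables of step $n+1$. By induction, every
$\sigma_iB_i(n)$ is a nondecreasing function of independent variables. We refer to this as
{\it monotonicity}.

Put $s_n=\log m_n$ and $x(n)=B(n)/m_n$. Because $1\le B_i(n)\le2m_n$, and $B_i(n)+B_j(n)\ge n+2$ for
$i\sim j$, the point $x(n)$ lies in the convex set
\[
\K=\left\{x\in(0,2]^{\Z^d}:\ \inf_ix_i>0,\ \ x_i+x_j\ge1/d\ \text{ for all }i\sim j\right\}.
\]
Define
\begin{equation}\label{def q}
\phi(y)=\int_1^yr^{-\alpha}dr,\qquad
q_i(n)=\sigma_i\big(\phi(B_i(n))-\phi(m_n)\big)=e^{-\eps s_n}\sigma_i\phi(x_i(n)).
\end{equation}
Then $Z_i=q_i+q_{i+e_1}$. Let $C_i(n)=B_i(n)-B_i(n-1)\le2d$. Comparison with an integral gives, for
$b>1$,
\begin{equation}\label{sum}
\sum_{k\ge n}C_i(k+1)B_i(k)^{-b}\le\frac{(1+2d)^b}{b-1}\,B_i(n)^{1-b}.
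\end{equation}

\begin{lemma}\label{lemma few balls}
If $\alpha<1$, then $\E[x_0(n)^{-p}]\le C$ for each $p\ge1$. If $\alpha>1/2$, then
\[
\rho_n:=\E[B_0(n)^{1-2\alpha}]^{1/2}\le Ce^{-c\min\{s_n,1/\eps\}},
\]
where $1/\eps$ is read as $\infty$ for $\alpha\le1$.
\end{lemma}

\begin{proof}
The origin gains a ball with conditional probability at least $c\,x_0(n)^\alpha$. Hence
$b_n=\E B_0(n)^{-p}$ satisfies
\[
b_{n+1}\le b_n-c\,m_n^{-\alpha}\,\E B_0(n)^{-p-1+\alpha}.
\]
If $\alpha\ge1$ and $p=1$, this gives $b_{n+1}\le(1-cm_n^{-\alpha})b_n$. Since $\rho_n^2\le b_n$ and
$\sum_{k<n}m_k^{-\alpha}\ge c\min\{s_n,1/\eps\}$, the claim follows. If $\alpha<1$, put
$\theta=(1-\alpha)/p$. Jensen's inequality gives $b_{n+1}\le b_n-cm_n^{-\alpha}b_n^{1+\theta}$, so
$b_{n+1}^{-\theta}\ge b_n^{-\theta}+cm_n^{-\alpha}$ and $b_n\le Cm_n^{-p}$. The bound on $\rho_n$ follows
from the case $p=1$ and Jensen's inequality.
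\end{proof}

\subsection{Standard tools}

Let $D=\alpha/4d$ and $P_t=e^{tD\Delta}=e^{\alpha t(A-I)}$. This is the kernel of a continuous time
simple random walk. For $k=0,1,2$ and $r=1,2,\infty$,
\begin{equation}\label{heat}
|\nabla^kP_t|_r\le C(1+t)^{-\frac k2-\frac d2(1-\frac1r)},\qquad P_t\sigma=e^{-\alpha t}\sigma.
\end{equation}
With $\ell^2=\alpha t/d$, uniformly in $i$ as $t\to\infty$,
\begin{equation}\label{lclt}
P_{2t}(i)=(2\pi\ell^2)^{-d/2}\left(e^{-|i|^2/2\ell^2}+o(1)\right).
\end{equation}
See e.g. Chapter 2 of \cite{LL}.

We also use three facts on bounded functions of countably many independent variables \cite{BLM}.
Nondecreasing functions have nonnegative covariance (Harris). If $F^k$ is $F$ with the $k$-th variable
resampled, then $\Var F\le\sum_k\E(F-F^k)^2$ (Efron--Stein). If changing the $k$-th variable changes $F$
by at most $b_k$, then $\|F-\E F\|_p\le C(\sum_kb_k^2)^{1/2}$ (bounded differences).

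\section{A conservation law}\label{section conservation}

In this section $\alpha>1/2$, so that $\beta=2\min\{\alpha,1\}>1$. We work with a discrete version of
$\phi$:
\[
H(b)=\sum_{k=1}^{b-1}k^{-\alpha},\qquad h_i(n)=\sigma_iH(B_i(n)).
\]
Note that $|\phi(b)-\phi(b')|\le|H(b)-H(b')|$, and that $H(b)-\phi(b)$ is a constant plus
$O(b^{-\alpha})$. A function $g$ of an integer configuration $B\in m_n\K$ is {\it $\lambda$-Lipschitz at
$i$} if
\[
|g(B)-g(B')|\le\lambda\sum_{|k-i|\le1}|H(B_k)-H(B_k')|.
\]

\begin{lemma}\label{lemma decomposition}
Let $w_{ij}=1/(B_i(n)^\alpha+B_j(n)^\alpha)$ and $W_i(n)=\sigma_i\sum_{j\sim i}w_{ij}$. Then
\begin{equation}\label{decomposition}
h(n+1)=h(n)+W(n)+\Gamma(n)+\eta(n+1),
\end{equation}
where:
\begin{enumerate}[(i)]
\item $w_{ij}$ is $Cm_n^{-1}$-Lipschitz at $i$, and $\Gamma_i(n)$ is a function of $B(n)$ that is
$Cm_n^{-\beta}$-Lipschitz at $i$;
\item $\E[\eta(n+1)|\F_n]=0$, the variables $\eta_i(n+1)$ and $\eta_j(n+1)$ are uncorrelated if
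$|i-j|>1$, and $\sum_{k\ge n}\E\eta_i(k+1)^2\le C\rho_n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta(n+1)=h(n+1)-\E[h(n+1)|\F_n]$. Distinct edges act independently, and
$|h_i(k+1)-h_i(k)|\le C_i(k+1)B_i(k)^{-\alpha}$. So (ii) follows from \eqref{sum}.

Let $\partial$ be the forward difference in one variable. The conditional mean of $H(B_i(n+1))$ is
$\prod_{j\sim i}(1+p_{ij}\partial)H$, evaluated at $B_i=B_i(n)$. Since $p_{ij}=B_i^\alpha w_{ij}$ and
$\partial H(b)=b^{-\alpha}$, equation \eqref{decomposition} holds with
\[
\Gamma_i=\sigma_i\sum_{|S|\ge2}f_{|S|}(B_i)\prod_{j\in S}w_{ij},\qquad
f_k(y)=y^{\alpha k}\,\partial^{k-1}(y^{-\alpha}),
\]
where $S$ runs over sets of neighbors of $i$.

We have $w_{ij}\le Cm_n^{-\alpha}$. On $[1,2m_n]$, the derivative of $y^\alpha$ with respect to $\phi(y)$
is $\alpha y^{2\alpha-1}\le Cm_n^{2\alpha-1}$. This proves the claim on $w_{ij}$. Next,
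$|f_k(y)|\le Cy^{\eps(k-1)}$ and $|y^\alpha f_k'(y)|\le Cy^{\eps k}$, while
$y^\eps m_n^{-\alpha}\le Cm_n^{-\beta/2}$. So a term with $|S|=k\ge2$ has Lipschitz constant at most
$Cm_n^{-k\beta/2}+Cm_n^{-1-(k-1)\beta/2}\le Cm_n^{-\beta}$.
\end{proof}

Each edge contributes to $W$ twice, with opposite signs. Thus $W$ is a divergence, and
\eqref{decomposition} is an approximate conservation law. Each field in it is $\sigma$ times a stationary
field, so all covariances depend only on the difference of the sites. Define the finite sum
\[
\chi_n=\sum_j\Cov(h_0(n),h_j(n)).
\]
Its terms are nonnegative, by monotonicity and Harris' inequality. The next lemma is Newman's inequality
\cite{Newman}.

\begin{lemma}\label{lemma newman}
For each $i$, let $g_i$ and $g_i'$ be functions of $B(n)$ that are $\lambda$- and $\lambda'$-Lipschitz at
$i$. Then $\sum_j|\Cov(g_i,g_j')|\le C\lambda\lambda'\chi_n$. In particular,
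$\Var\ip fg\le C\lambda^2\chi_n|f|_2^2$.
\end{lemma}

\begin{proof}
Let $F=\lambda\sum_{|k-i|\le1}h_k(n)$ and $F'=\lambda'\sum_{|k-j|\le1}h_k(n)$. The four functions
$F\pm g_i$ and $F'\pm g_j'$ are nondecreasing. Adding the resulting Harris inequalities in pairs gives
$|\Cov(g_i,g_j')|\le\Cov(F,F')$. Now sum over $j$.
\end{proof}

\begin{lemma}\label{lemma chi}
We have $\chi_n\le C$, and the limit $\chi(d,\alpha)=\lim_n\chi_n$ exists and is positive.
\end{lemma}

\begin{proof}
Insert \eqref{decomposition} in the definition of $\chi_{n+1}$. All terms with $W$ cancel in the sum over
$j$. By Lemmas \ref{lemma decomposition} and \ref{lemma newman},
\[
\chi_{n+1}=\big(1+O(m_n^{-\beta})\big)\chi_n+\sum_j\E[\eta_0(n+1)\eta_j(n+1)].
\]
The last sum is nonnegative, being the total mass of a finitely supported covariance function, and it is
summable in $n$. Since $\beta>1$, the sequence $\chi_n$ is bounded and converges. Finally,
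$\chi_n\ge\Var h_0(n)>0$ for every $n\ge1$, and $\chi_{n+1}\ge(1-Cm_n^{-\beta})\chi_n$. So the limit is
positive.
\end{proof}

We can now construct the Gaussian field. Given a large number $T$, let $n_0$ be the least integer with
$s_{n_0}\ge(\log T)^2$, and put
\begin{equation}\label{def G}
t_0=s_{n_0},\qquad G(t)=P_{t-t_0}\,q(n_0).
\end{equation}
Observe that $e^{-ct_0}$ is eventually smaller than any given power of $1/T$.

\begin{proposition}\label{prop gaussian}
Let $T\to\infty$, $t\in[T,T^2]$ and $\ell^2=\alpha t/d$. Assume either that $\alpha\in(1/2,1)$ is fixed
and $\chi=\chi(d,\alpha)$, or that $0\le\eps\le1/T$ and $\chi=\chi(d,1)$. Put
$\widehat G=\chi^{-1/2}(2\pi\ell^2)^{d/4}G(t)$. Then
\[
\E[\widehat G_i\widehat G_j]=e^{-|i-j|^2/2\ell^2}+o(1)\quad\text{uniformly in }i,j.
\]
If $i_a/\ell\to y_a$ for finitely many indices $a$, then $(\widehat G_{i_a})_a$ converges in law to
$(\Psi(y_a))_a$.
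\end{proposition}

\begin{proof}
Let $f=\ell^{d/2}\sum_ac_aP_{t-t_0}(i_a-\cdot)$, where the $c_a$ are fixed and the sites $i_a$ depend
arbitrarily on $T$. By \eqref{lclt}, it is enough to show that $\ip f{q(n_0)}$ has second moment
$\chi|f|_2^2+o(1)$ and is asymptotically centered normal with this variance. By \eqref{heat},
\[
|f|_1\le CT^{d/2},\quad|f|_2\le C,\quad|f|_\infty\to0,\quad|\nabla f|_2\le CT^{-1/2}.
\]

Write $\bar h=h-\E h$. The mean of $q(n_0)$ is $\sigma$ times a number of size $O(e^{t_0})$, and
$\ip f\sigma=O(e^{-T/4})$. Also $\|B(n_0)^{-\alpha}\|_2\le\rho_{n_0}\le Ce^{-ct_0}$. Hence
$\ip f{q(n_0)}=\ip f{\bar h(n_0)}+o(1)$ in $L^2$.

Fix $k$ and sum \eqref{decomposition} from $k$ to $n_0-1$. The quantity $\ip f{W(n)}$ is a sum over edges
of $\pm(f_i-f_j)w_{ij}$. So the three lemmas above give
\begin{equation}\label{early}
\|\ip f{\bar h(n_0)-\bar h(k)}\|_2\le C\big(t_0T^{-1/2}+m_k^{1-\beta}+\rho_k\big).
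\end{equation}
The field $\bar h(k)$ is bounded and has a finite range of dependence. Therefore
$\Var\ip f{\bar h(k)}=\chi_k|f|_2^2+O(T^{-1/2})$, and the cumulant of order $r\ge3$ of
$\ip f{\bar h(k)}$ is $O(\sum_i|f_i|^r)=o(1)$. Here the constants depend on $k$ and $r$. For fixed $k$,
the number $\chi_k$ is continuous in $\alpha$. To conclude, let $T\to\infty$ and then $k\to\infty$, using
\eqref{early} and Lemma \ref{lemma few balls}.
\end{proof}

\section{The dynamical approach}\label{section dynamical}

As in \cite{BBCL}, the process $x(n)$ is a stochastic approximation algorithm. With
$\gamma_n=d/m_{n+1}$, we have $\E[x(n+1)-x(n)|\F_n]=\gamma_nF(x(n))$, where
\[
F_i(x)=-x_i+\frac1d\sum_{j\sim i}\frac{x_i^\alpha}{S_{ij}},\qquad S_{ij}=x_i^\alpha+x_j^\alpha.
\]
The field $F$ is locally Lipschitz in $\ell^\infty$ near $\K$. It satisfies $-x_i\le F_i\le2-x_i$, and
$F_i+F_j\ge1/d-x_i-x_j$ for $i\sim j$. So the ODE $\dot X=F(X)$ has unique forward solutions in $\K$.
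Step $n$ corresponds to time $s=s_n$. All our initial conditions will be bounded below by a
deterministic positive number, which justifies differentiating expectations.

\subsection{The ODE as a diffusion}

Let $\psi(y)=(y^\alpha-1)/\alpha$. To a configuration $X\in\K$ at time $s$ associate
\[
u_i=\sigma_i\phi(X_i),\qquad v_i=\sigma_i\psi(X_i),\qquad Q_i=e^{-\eps s}u_i.
\]
Thus $Q$ is the analogue of $q$. We have $c|X_i-1|\le|v_i|\le C|X_i-1|\le C|u_i|$, and
$S_{ij}=2+\alpha\sigma_i(v_i-v_j)$. Using $y^{-\eps}=1-\eps\phi(y)$, the ODE becomes
\begin{equation}\label{ode u}
\dot u_i=\eps u_i+\frac{\sigma_i}d\sum_{j\sim i}\Big(\frac1{S_{ij}}-\frac12\Big)
=\eps u_i+\sum_{j\sim i}a_{ij}(v_j-v_i),
\end{equation}
where $a_{ij}=\alpha/(2dS_{ij})\in[c,C]$. Equivalently,
\begin{equation}\label{ode Q}
\dot Q=J(s,X):=De^{-\eps s}\Delta v+\Div R=D\Delta Q+\Delta N+\Div R,
\end{equation}
where $(\Div R)_i=\sum_{j\sim i}R_{ij}$ and
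\begin{equation}\label{def NR}
N_i=De^{-\eps s}(v_i-u_i),\qquad
R_{ij}=-R_{ji}=e^{-\eps s}\sigma_i\,\frac{\alpha^2(v_i-v_j)^2}{4dS_{ij}}\,\cdot
\end{equation}
Both $N$ and $R$ vanish to second order at $X\equiv1$. By summation by parts, $P_t\Div R$ is a sum of
convolutions of $R$ with the kernels $\nabla P_t$.

\subsection{Lyapunov functions}

For even $p\ge2$, let $\Phi_p(y)=\int_1^y\psi^{p-1}d\phi$. On $(0,2]$ we have
$c\psi^p\le\Phi_p\le\psi^{p-1}\phi$. If $\alpha\ge1$, then also
\begin{equation}\label{Phi}
\psi^{p-1}\phi-\Phi_p=(p-1)\int_1^y\phi(r)r^\eps\psi(r)^{p-2}dr\le C\psi^p,
\end{equation}
because $|\phi(r)|r^\eps\le C|\log r|$. Write $b^{\langle k\rangle}=|b|^k\sgn b$, and let
\[
\mathcal D_p=\sum_{j\sim0}\E\big|v_j^{\langle p/2\rangle}-v_0^{\langle p/2\rangle}\big|^2.
\]

\begin{lemma}\label{lemma energy}
If $X$ is stationary, then $\E[\Phi_p'(X_0)F_0(X)]\le\eps\E[v_0^{p-1}u_0]-c\mathcal D_p$. If
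$\alpha\ge1$, then a stationary solution satisfies, for $s\le s'$,
\begin{equation}\label{energy}
\int_s^{s'}\|R(r)\|_1dr\le Ce^{-\eps s}\E[v_0(s)u_0(s)]+C\eps\int_s^{s'}e^{-\eps r}\E[v_0(r)^2]\,dr.
\end{equation}
\end{lemma}

\begin{proof}
The product $\Phi_p'(X_0)F_0(X)$ is $v_0^{p-1}$ times the right hand side of \eqref{ode u}. By
stationarity, the second term has mean
$-\frac12\sum_{j\sim0}\E[a_{0j}(v_j^{p-1}-v_0^{p-1})(v_j-v_0)]\le-c\mathcal D_p$. For $p=2$, this and
\eqref{Phi} give
\[
\frac d{ds}\big(e^{-\eps s}\E\Phi_2(X_0)\big)\le e^{-\eps s}\big(C\eps\E v_0^2-c\mathcal D_2\big).
\]
Integrate, and use $\|R\|_1\le Ce^{-\eps s}\mathcal D_2$.
\end{proof}

\subsection{Contraction and shadowing}

Assume $\alpha\ge1$. For $X,X'\in\K$ put $\delta=Q-Q'$. By \eqref{ode u},
\begin{equation}\label{difference}
J_i(s,X)-J_i(s,X')=\sum_{j\sim i}\kappa_{ij}(\mu_j\delta_j-\mu_i\delta_i),
\end{equation}
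where
\[
\kappa_{ij}=\frac\alpha{dS_{ij}S_{ij}'},\qquad
\mu_i=\frac{\psi(X_i)-\psi(X_i')}{\phi(X_i)-\phi(X_i')}
\]
and $\mu_i=0$ if $X_i=X_i'$. Both lie in $[0,C]$, because $\psi'(y)/\phi'(y)=y^{2\alpha-1}$.

\begin{lemma}\label{lemma contraction}
Let $X,X'$ be two solutions of the ODE.
\begin{enumerate}[(a)]
\item If both are stationary, then $\E|\delta_0(s)|$ is nonincreasing.
\item Let $\omega>0$ be bounded, with $|\omega_j-\omega_i|\le\theta\omega_i$ for $i\sim j$, where
$\theta\ge0$. If $\delta$ is initially summable, then $e^{-C\theta s}\sum_i\omega_i|\delta_i(s)|$ is
nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{difference}, for almost every $s$,
\[
\frac d{ds}|\delta_i|\le\sum_{j\sim i}\kappa_{ij}(\mu_j|\delta_j|-\mu_i|\delta_i|).
\]
In case (a), the right hand side has mean zero. In case (b), $\delta$ solves a linear equation with
bounded coefficients, so it stays summable. Multiply by $\omega_i$, sum, and use $\kappa_{ij}=\kappa_{ji}$.
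\end{proof}

Because of the contraction, the errors made by the random process are not amplified.

\begin{lemma}\label{lemma shadowing}
Let $X$ be a stationary solution on $[s_k,\infty)$. For $k\le n<\infty$,
\[
\|q(n)-Q(s_n)\|_1\le\|q(k)-Q(s_k)\|_1+C(1+s_n)\rho_k.
\]
If $\eps>0$ and $k\le n\le\infty$, then $\|q(n)-q(k)\|_1\le C\rho_k+Ce^{-\eps s_k}/\eps$.
\end{lemma}

\begin{proof}
Interpolate $B(r)$ linearly for real $r$, and put $e^s=1+dr$. Then $\tilde x(s)=e^{-s}B(r)\in\K$, and
$\tilde q(s)=e^{-\eps s}\sigma\phi(\tilde x(s))$ interpolates $q$. It satisfies
\[
\tilde q(s)=q(k)+\int_{s_k}^sJ(t,\tilde x(t))\,dt+\mathcal E(s),\qquad
\mathcal E_i(s)=\sigma_i\int_k^r\Big(\frac{\dot B_i}{B_i^\alpha}
-\sum_{j\sim i}\frac1{B_i^\alpha+B_j^\alpha}\Big).
\]
On each interval $[l,l+1]$, freeze the denominators at time $l$. By \eqref{sum}, this changes
$\mathcal E_i$ by at most
\[
C\sum_{l\ge k}\big(C_i(l+1)B_i(l)^{-\alpha-1}+m_l^{-\alpha-1}\big)\le CB_i(k)^{-\alpha}.
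\]
What remains is the linear interpolation of a martingale, whose second moment is at most $C\rho_k^2$,
again by \eqref{sum}. So $\|\mathcal E(s)\|_1\le C\rho_k$ for every $s$.

The second claim now follows from $|J_i|\le Ce^{-\eps s}$. For the first, apply \eqref{difference} to
$\tilde x$ and $X$. The field $\delta=\tilde q-Q-\mathcal E$ satisfies
\[
\dot\delta_i=\sum_{j\sim i}\kappa_{ij}(\mu_j\delta_j-\mu_i\delta_i)
+O\Big(\sum_{|j-i|\le1}|\mathcal E_j|\Big).
\]
As in Lemma \ref{lemma contraction}(a), we get $\frac d{ds}\E|\delta_0|\le C\rho_k$.
\end{proof}

\section{The linear case: proof of Theorem \ref{thm critical} for $\alpha=1$}\label{section linear}

This section contains the main estimate. We prove it for a small range of $\alpha$, as required in the
next section.

\begin{proposition}\label{prop linear}
Let $T=s_n$ be large, let $0\le\eps\le1/T$, and let $G$ be as in \eqref{def G}. Then
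\[
\|q(n)-G(T)\|_2+\|\sigma(x(n)-1)-e^{\eps T}q(n)\|_2\le T^{-\frac d4-\frac1{11}}.
\]
\end{proposition}

For $\alpha=1$ this gives $\sigma(B(n)-m_n)/m_n=G(T)+o(T^{-d/4})$ in $L^2$. So Theorem
\ref{thm critical} for $\alpha=1$ follows from Propositions \ref{prop gaussian} and \ref{prop linear}.

In this section, $a\preceq b$ means $a\le C(\log T)^Cb$. All times lie in $[t_0,T]$, where
$1\le e^{\eps s}\le e$.

\subsection{A solution with local initial condition}

Let $r_0=t_0^2$. For each site $i$, define a process $B^i$ with the same uniform variables as $B$ and one
change: an edge with no endpoint in $\{k:|k-i|<r_0\}$ always chooses the endpoint with the parity of $i$.
Then $B^i(l)/m_l\in\K$, and $B_i^i\ge B_i$ by monotonicity.

Let $b_k(l)=\E|B_k^i(l)-B_k(l)|$ for $l\le n_0$. This is at most $2m_{n_0}$. Since $\alpha\ge1$, the
function $x_k^\alpha/S_{kj}$ is Lipschitz on $\K$. Hence
\[
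b_k(l+1)\le b_k(l)+\frac C{m_l}\sum_{|j-k|\le1}b_j(l)\qquad\text{if }|k-i|<r_0.
\]
By induction, $b_k(l)\le2m_{n_0}e^{|k-i|-r_0}\prod_{l'<l}(1+C/m_{l'})$ for all $k$. Thus
$b_i(n_0)\le Ce^{Ct_0-r_0}\le e^{-t_0}$.

Let $X$ be the solution of the ODE with $X_i(t_0)=B_i^i(n_0)/m_{n_0}$. This initial condition is
stationary, and it lies in $\K$ because $x_i(n_0)\le X_i(t_0)\le2$. Its $i$-th coordinate depends only on
the $U_k$ with $|k-i|\le r_0+1$. By Lemmas \ref{lemma few balls} and \ref{lemma shadowing},
\begin{equation}\label{transfer}
\|q(n_0)-Q(t_0)\|_1+\|q(n)-Q(T)\|_1\le Ce^{-ct_0}.
\end{equation}

Initially $X_i\ge e^{-t_0}$. Whenever $X_i\le e^{-t_0}$, the bound $X_j\le2$ and \eqref{ode u} give
\[
\frac d{ds}\phi(X_i)\ge\eps\phi(X_i)-1+\frac2{X_i^\alpha+2^\alpha}\ge\eps\phi(X_i)-\frac CT\,\cdot
\]
By Gronwall's lemma, $|u_i|\le Ct_0$ on $[t_0,T]$. Consequently
\begin{equation}\label{comparable}
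|u_i|\preceq|v_i|\le C,\qquad\Phi_p(X_i)\preceq v_i^p.
\end{equation}

\begin{lemma}\label{lemma efron}
Let $g_i$ be functions of $Q(t)$, bounded uniformly in $i$ on its possible values, such that
$|g_i(Q)-g_i(Q')|\le\lambda\sum_{|j-i|\le1}|Q_j-Q_j'|$. Then $\Var\ip fg\preceq\lambda^2|f|_2^2$ for
every summable $f$.
\end{lemma}

\begin{proof}
Let $\delta^k_i$ be the absolute change of $Q_i(t)$ when $U_k$ is resampled. At time $t_0$, at most
$Cr_0^d$ coordinates change, each by at most $Ct_0$. By Lemma \ref{lemma contraction}(b) with
$\omega\equiv1$, we get $\sum_i\delta_i^k\le M$ for a deterministic $M\preceq1$. By stationarity,
$\sum_k\E\delta_i^k=\sum_j\E\delta_j^0\le M$. Put $f_i^*=\sum_{|j-i|\le1}|f_j|$. The Efron--Stein and
Cauchy--Schwarz inequalities give
\[
\Var\ip fg\le\lambda^2\sum_k\E\Big(\sum_if_i^*\delta_i^k\Big)^2
\le\lambda^2M\sum_i(f_i^*)^2\sum_k\E\delta_i^k\le C\lambda^2M^2|f|_2^2.\qedhere
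\]
\end{proof}

\subsection{Decay of the solution and of its gradient}

The next two lemmas are trivial when $t\preceq1$. In their proofs we may therefore assume that $t$
exceeds a suitable power of $\log T$.

\begin{lemma}\label{lemma decay}
We have $\|v(t)\|_2\preceq t^{-d/4}$, and $\|v(t)\|_p\preceq t^{-1/8}$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Let $p$ and $L$ be even, and let a bar denote the average over $\{1,\ldots,L\}^d$. Put
$w=v^{\langle p/2\rangle}$, and choose $b$ with $b^{\langle p/2\rangle}=\bar w$. Then
$|v_i-b|^p\le C|w_i-\bar w|^2$. So the average of $|v_i-\bar v|^p$ is at most $C$ times the average of
$|w_i-\bar w|^2$. The Poincar\'e inequality in the box gives
\[
\E v_0^p\le CL^2\mathcal D_p+C\E\bar v^p.
\]
By Lemma \ref{lemma energy}, \eqref{Phi} and \eqref{comparable}, there is $1\le M\preceq1$ such that
$y(s)=\E\Phi_p(X_0(s))$ satisfies
\[
\dot y\le C\eps y-\frac y{ML^2}+\frac C{L^2}\,\E\bar v^p.
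\]
Take the largest even $L$ with $ML^2(\log T)^2\le t$, and integrate over $[t/2,t]$. Then
$\sqrt t\preceq L\le\sqrt t$, and
\begin{equation}\label{nash}
\|v(t)\|_p\preceq T^{-d}+\sup_{t/2\le s\le t}\|\bar v(s)\|_p.
\end{equation}
Since $L$ is even, $\E\bar v=0$. Lemma \ref{lemma efron} gives $\|\bar v\|_2\preceq L^{-d/2}$, which
proves the first claim.

For the second, let $\omega_i=t^{-d/2}e^{-|i|/\sqrt t}$ and $\Sigma(s)=\sum_i\omega_i\Phi_2(X_i(s))$. By
the first claim, $\E\Sigma(\sqrt t)\preceq t^{-d/4}$. The function $\Phi_2(X_i)$ is $C$-Lipschitz in
$Q_i$. So Lemma \ref{lemma contraction}(b), with $\theta=C/\sqrt t$, shows that changing $U_k$ changes
$\Sigma(\sqrt t)$ by $\preceq\omega_k$. Since $|\omega|_2\le Ct^{-d/4}$, the bounded differences
inequality gives $\|\Sigma(\sqrt t)\|_p\preceq t^{-d/4}$.

We propagate this bound to time $t$ deterministically. For $i\sim j$,
\begin{align*}
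(\omega_jv_j-\omega_iv_i)(v_j-v_i)&=\omega_j(v_j-v_i)^2+(\omega_j-\omega_i)v_i(v_j-v_i)\\
&\ge-\frac{(\omega_j-\omega_i)^2}{4\omega_j}v_i^2\ge-\frac Ct\omega_iv_i^2.
\end{align*}
Since $\dot\Sigma=\sum_i\omega_iv_i\dot u_i$, equations \eqref{ode u} and \eqref{Phi} give
$\dot\Sigma\le C(\eps+1/t)\Sigma$. Thus $\bar v(s)^2\preceq\Sigma(s)\le C\Sigma(\sqrt t)$ for
$s\in[t/2,t]$. Now \eqref{nash} gives $\|v(t)\|_p\preceq t^{-d/8}$.
\end{proof}

\begin{lemma}\label{lemma gradient}
For every $p<\infty$, $\|\nabla v(t)\|_p\preceq t^{-5/8}$.
\end{lemma}

\begin{proof}
Suppose that $\|\nabla v(t)\|_p\preceq t^{-b}$ for all $p$ and $t$. This is true for $b=0$. We show that
it then holds with $b'=\min\{b+\frac18,\frac58\}$ in place of $b$. Five repetitions prove the lemma.

Let $z$ be a difference of two neighbors of the origin, and write $\nabla_zf_i=f_{i+z}-f_i$. The sites
$i$ and $i+z$ have the same parity. So $N_i$ and $N_{i+z}$ are the values at $v_i$ and $v_{i+z}$ of a
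single function, whose derivative is $O(|v|)$ for $|v|\le1/4$. With \eqref{comparable}, this gives
\[
|\nabla_zN_i|\preceq(|v_i|+|v_{i+z}|)|\nabla_zv_i|+v_i^8+v_{i+z}^8.
\]
Also $|R_{ij}|\le C(|v_i|+|v_j|)|v_i-v_j|$. By H\"older's inequality and Lemma \ref{lemma decay},
$\|\nabla_zN(s)\|_p+\|R(s)\|_p\preceq s^{-b'}$. Duhamel's formula for \eqref{ode Q} reads
\[
\nabla_zQ(t)=\nabla_zP_{t/2}Q(t/2)
+\int_{t/2}^t\big(\Delta P_{t-s}\nabla_zN(s)+\nabla_zP_{t-s}\Div R(s)\big)ds.
\]
By \eqref{heat}, the first term is $\preceq t^{-1/2-1/8}$ in $L^p$, and the integrand is
$\preceq(1+t-s)^{-1}t^{-b'}$. Hence $\|\nabla_zX(t)\|_p\le C\|\nabla_zQ(t)\|_p\preceq t^{-b'}$.

It remains to compare sites of opposite parity. Let $i\sim j$. For $k\sim i$, we have
$X_i^\alpha/S_{ik}=X_i^\alpha/S_{ij}+O(|X_k-X_j|)$, and $k-j$ is one of the vectors $z$. The same holds
with $i$ and $j$ exchanged. Adding the equations of $X_i$ and $X_j$ gives
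\[
\frac d{ds}(X_i+X_j-2)=-(X_i+X_j-2)+O\Big(\sum_z\big(|\nabla_zX_i|+|\nabla_zX_j|\big)\Big).
\]
Integrating over $[t/2,t]$, we get $\|X_i(t)+X_j(t)-2\|_p\preceq t^{-b'}$. Finally,
\[
\sigma_i(v_i-v_j)=\psi(X_i)+\psi(X_j)=X_i+X_j-2+O(\eps),
\]
and $\eps\le1/t$.
\end{proof}

\subsection{Proof of Proposition \ref{prop linear}}

By \eqref{ode Q},
\[
Q(T)-P_{T-t_0}Q(t_0)=\int_{t_0}^T\mathcal I(t)\,dt,\qquad
\mathcal I(t)=P_{T-t}\big(\Delta N(t)+\Div R(t)\big).
\]
The variable $N_i$ is a function of $u_i$, and $R_{ij}$ is a function of $v_i-v_j$. Both satisfy the
hypothesis of Lemma \ref{lemma efron} with $\lambda=C$.

For $t\ge T^{1/4}$, define $\widehat N$ and $\widehat R$ by truncating these arguments at $\pm t^{-1/10}$
and $\pm t^{-3/5}$ respectively. We have $\frac1{10}<\frac18$ and $\frac35<\frac58$. So Lemmas
\ref{lemma decay} and \ref{lemma gradient} and Markov's inequality show that
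$\|N-\widehat N\|_2+\|R-\widehat R\|_2=O(T^{-K})$ for every $K$. The truncated functions vanish at $Q=0$,
and their Lipschitz constants are $Ct^{-1/10}$ and $Ct^{-3/5}$. By Lemma \ref{lemma decay},
\begin{equation}\label{NR small}
\|N(t)\|_2\preceq t^{-\frac d4-\frac1{10}},\qquad\|R(t)\|_2\preceq t^{-\frac d4-\frac35}.
\end{equation}

Let $t\le T/2$. The mean of $\Delta N+\Div R$ is $\sigma$ times a number of size $\preceq1$, so
$\E\mathcal I(t)=O(e^{-T/4})$. We bound the variance of $\mathcal I(t)$ by Lemma \ref{lemma efron} and
the $\ell^2$ estimates in \eqref{heat}, using the truncated functions when $t\ge T^{1/4}$. For $t>T/2$ we
use \eqref{NR small} and the $\ell^1$ estimates instead. The result is
\[
T^{d/4}\|\mathcal I(t)\|_2\preceq
\begin{cases}
T^{-1/2}&\text{if }t\le T^{1/4},\\
T^{-1}t^{-1/10}+T^{-1/2}t^{-3/5}&\text{if }T^{1/4}<t\le T/2,\\
T^{-1/10}(1+T-t)^{-1}+T^{-3/5}(1+T-t)^{-1/2}&\text{if }t>T/2.
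\end{cases}
\]
Integration gives $\|Q(T)-P_{T-t_0}Q(t_0)\|_2\preceq T^{-d/4-1/10}$. The argument for \eqref{NR small}
also gives $\|\sigma(X(T)-1)-u(T)\|_2\preceq T^{-d/4-1/10}$.

The four fields in \eqref{transfer} are bounded by $CT$, so \eqref{transfer} also holds in $L^2$, with
other constants. Moreover $|x_i(n)-X_i(T)|\le C|q_i(n)-Q_i(T)|$. This proves the proposition. \qed

\section{The transition: proofs of Theorems \ref{thm final} and \ref{thm window}}
\label{section transition}

\subsection{Proof of Theorem \ref{thm window}}

By passing to subsequences, we may assume that either $\eps s_n\le1$ along the whole sequence, or
$\eps s_n>1$ along the whole sequence. In the first case, the theorem follows from Propositions
\ref{prop gaussian} and \ref{prop linear} with $T=s_n$.

Assume the second case. Let $n_1$ be the largest integer with $s_{n_1}\le1/\eps$. Put $T=s_{n_1}$, and
define $G$ by \eqref{def G}. Let
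\[
\Lambda=\log\frac1\eps,\qquad\nu=\Big(\frac\eps\Lambda\Big)^{d/4},\qquad
t_*=\frac1\eps\Big(\frac d4\Lambda-2\sqrt\Lambda\Big),\qquad t=\min\{s_n,t_*\}.
\]
Then $t\in[T,T^2]$, $t\sim d\ell^2$ and $\nu\le C\ell^{-d/2}$. By Proposition \ref{prop gaussian}, it is
enough to prove that
\begin{equation}\label{goal}
\|q_i(n)+q_j(n)-G_i(t)-G_j(t)\|_1=o(\nu)\qquad\text{for }i\sim j.
\end{equation}

\medskip
\noindent{\bf Step 1: reduction to the ODE.}
Propositions \ref{prop gaussian} and \ref{prop linear} give $\|q(n_1)\|_2\le C\eps^{d/4}$. Let $Q(T)$ be
$q(n_1)$ truncated at $\pm b$, where $b=\eps^{d/4}e^{\sqrt\Lambda}$. The truncation error in $L^1$ is at
most $\|q(n_1)\|_2^2/b\le C\eps^{d/4}e^{-\sqrt\Lambda}$. Hence
\begin{equation}\label{start}
\|Q(T)-q(n_1)\|_1+\|Q(T)-G(T)\|_1=o(\nu).
\end{equation}
The corresponding configuration $X(T)$ is stationary and uniformly close to $1$, so it lies in $\K$. Let
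$X$ be the solution that it generates.

Let $n_2$ be the least integer with $s_{n_2}\ge\eps^{-2}$. We have
$\rho_{n_2}\le\rho_{n_1}\le Ce^{-c/\eps}$. Apply the first part of Lemma \ref{lemma shadowing} up to step
$n_2$, and the second part after it. We obtain
\[
\|q(n)-Q(s_{\min\{n,n_2\}})\|_1=o(\nu).
\]
So it remains to show that, uniformly in $s\ge T$,
\begin{equation}\label{goal ode}
\big\|(Q_i+Q_j)(s)-(G_i+G_j)(\min\{s,t_*\})\big\|_1=o(\nu).
\end{equation}

\medskip
\noindent{\bf Step 2: growth, $T\le s\le t_*$.}
By \eqref{ode u},
\[
\dot v_i=\sum_{j\sim i}X_i^{2\alpha-1}a_{ij}(v_j-v_i)+\eps X_i^{2\alpha-1}u_i.
\]
The coefficients in the sum are nonnegative and bounded, and $X_i^{2\alpha-1}u_i=v_i+O(v_i^2)$ while
$|v|_\infty\le1/4$. During that time the maximum principle gives
\[
|v(s)|_\infty\le Cb\,\exp\int_T^s\eps\big(1+C|v(r)|_\infty\big)dr.
\]
Since $be^{\eps t_*}=e^{-\sqrt\Lambda}\to0$, a continuity argument shows that
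$|v(s)|_\infty\le Cbe^{\eps s}\le Ce^{-\sqrt\Lambda}$ on $[T,t_*]$.

Lemma \ref{lemma contraction}(a), with $X'\equiv1$, gives $\|Q(s)\|_1\le C\eps^{d/4}$. Put
$b'=\eps^{d/4}e^{-\sqrt\Lambda}$. On $[T,t_*]$,
\[
\|N(s)\|_1+e^{-\eps s}\E[v_0^2+v_0u_0]\le Ce^{-\sqrt\Lambda}\|Q(s)\|_1\le Cb'.
\]
Then \eqref{energy} gives $\int_T^{t_*}\|R\|_1\le C\Lambda b'$. By Duhamel's formula and \eqref{heat},
\[
\|Q(s)-P_{s-T}Q(T)\|_1\le C\int_T^s\Big(\frac{\|N(r)\|_1}{1+s-r}+\|R(r)\|_1\Big)dr
\le C\Lambda b'=o(\nu).
\]
Together with \eqref{start}, this yields
\begin{equation}\label{growth}
\sup_{T\le s\le t_*}\|Q(s)-G(s)\|_1=o(\nu).
\end{equation}

\medskip
\noindent{\bf Step 3: freezing, $s\ge t_*$.}
Linearization is no longer available. We first show that local averages of $Q$ do not move. By
\eqref{growth}, Proposition \ref{prop gaussian} and Lemma \ref{lemma contraction}(a),
$\|Q(s)\|_1\le C\nu$ for all $s\ge t_*$. Since $|v_i|\le C\min\{|u_i|,1\}$,
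\[
\int_{t_*}^\infty e^{-\eps s}\|v(s)\|_1ds\le C\int_{t_*}^\infty\min\{\nu,e^{-\eps s}\}ds
\le\frac{C\nu\sqrt\Lambda}\eps\,\cdot
\]
Then \eqref{energy} gives $\int_{t_*}^\infty\|R\|_1\le C\nu\sqrt\Lambda$. Let $r=\Lambda^{3/4}/\eps$, and
apply $P_r$ to the equation $\dot Q=De^{-\eps s}\Delta v+\Div R$. By \eqref{heat},
\begin{equation}\label{frozen}
\sup_{s\ge t_*}\|P_rQ(s)-P_rQ(t_*)\|_1\le C\nu\sqrt\Lambda\Big(\frac1{\eps r}+\frac1{\sqrt r}\Big)=o(\nu).
\end{equation}

Next we pass from averages to single edges. Let $z\in\Z^d$ be even, with
$|z|\le\Lambda^{1/16}\sqrt r=o(\sqrt{t_*})$. The translate of $X$ by $z$ is also a stationary solution.
By Lemma \ref{lemma contraction}(a), \eqref{growth} and Proposition \ref{prop gaussian},
\[
\|Q_{i+z}(s)-Q_i(s)\|_1\le\|Q_{i+z}(t_*)-Q_i(t_*)\|_1=o(\nu),
\]
uniformly in $i$, $z$ and $s\ge t_*$. The kernel $P_r$ gives mass $1-o(1)$ to the ball of radius
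$\Lambda^{1/16}\sqrt r-1$, and mass $\frac12+o(1)$ to each parity class. Since $\|Q(s)\|_1\le C\nu$, it
follows for $i\sim j$ that
\[
\sup_{s\ge t_*}\|Q_i(s)+Q_j(s)-2(P_rQ(s))_i\|_1=o(\nu).
\]
With \eqref{frozen}, this shows that $(Q_i+Q_j)(s)=(Q_i+Q_j)(t_*)+o(\nu)$ in $L^1$, uniformly in
$s\ge t_*$. In view of \eqref{growth}, we have proved \eqref{goal ode}. \qed

\subsection{Proof of Theorem \ref{thm final}}

Let $j\sim k$. At least one of these two bins survives, because their edge produces infinitely many
balls. If
\[
q_j(\infty)+q_k(\infty)=\sigma_j\big(\phi(B_j(\infty))-\phi(B_k(\infty))\big)
\]
is not zero, then exactly one survives, and both $\tau_j$ and $\tau_k$ equal the sign of this number.

Take a site $i$ and a ball of fixed radius around it. By \eqref{goal} and Proposition
\ref{prop gaussian}, for each edge of the ball the number above is $2G_i(t_*)+o(\nu)$ in $L^1$. Moreover
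$G_i(t_*)/\nu$ has a nondegenerate normal limit. So, with probability tending to $1$, we have
$\tau\equiv\sgn G_i(t_*)$ on the ball. This proves (a). It also proves (b), because $t_*\sim d\xi^2$.

Suppose $\tau$ is constant on $i$ and its neighbors. If $i$ does not survive, then $x_i(n)\to0$. If it
survives, then its neighbors do not, and $x_i(n)\to2$. In both cases $\sigma_i(x_i(n)-1)\to\tau_i$. The
variables $x_i(n)-1$ are centered and bounded by $1$. Hence, by (a),
\[
\limsup_{n\to\infty}\big|\sigma_i\Cov(x_0(n),x_i(n))-\E[\tau_0\tau_i]\big|\longrightarrow0
\]
as $\alpha\downarrow1$, uniformly in $i$. The case $i=0$ shows that the variances are close to $1$. Two
jointly normal standard variables with correlation $\varrho$ have signs with correlation
$\frac2\pi\arcsin\varrho$, so (c) follows from (b). \qed

\section{The sublinear case: proofs of Theorems \ref{thm critical} and \ref{thm small}}

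Fix $\alpha<1$. Now the relative fluctuations decay like a power of $n$, and we can linearize the random
process directly. Let $Y_i(n)=\sigma_i(B_i(n)-m_n)$. Since
$p_{ij}=\frac12+\frac\alpha4(x_i-x_j)+O((x_i-1)^2+(x_j-1)^2)$,
\[
Y(n+1)=\Big(I+\frac{\alpha d}{m_n}A\Big)Y(n)+\zeta(n+1)+\mathcal R(n),
\]
where $\zeta$ is a bounded martingale difference and
$|\mathcal R_i(n)|\le C\sum_{|j-i|\le1}(x_j(n)-1)^2$. Thus, for $l\le n$,
\begin{equation}\label{duhamel}
Y(n)=\Pi_{n,l}Y(l)+\sum_{k=l}^{n-1}\Pi_{n,k+1}\big(\zeta(k+1)+\mathcal R(k)\big),
\end{equation}
where $\Pi_{n,l}=\prod_{k=l}^{n-1}(I+\alpha dA/m_k)$. The $k$-th factor equals
$e^{\alpha(s_{k+1}-s_k)A}+O(m_k^{-2})$ in $\ell^1$, so
\begin{equation}\label{Pi}
\Pi_{n,l}=(m_n/m_l)^\alpha\big(P_{s_n-s_l}+O(1/m_l)\big)\quad\text{in }\ell^1.
\end{equation}

\begin{lemma}\label{lemma sublinear}
For all $p\ge2$ and $\theta>0$, $\|Y(n)\|_p\le Cm_n^{\max\{\alpha,1/2\}+\theta}$.
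\end{lemma}

\begin{proof}
We first show that, for all $\delta,K>0$,
\begin{equation}\label{tail}
\P[|x_0(n)-1|>\delta]=O(m_n^{-K}).
\end{equation}
Because $\alpha<1$, the ratio $\Phi_p/(\psi^{p-1}\phi)$ extends continuously to $[0,2]$, with value $1/p$
at $1$. It decreases pointwise to $0$ as $p\to\infty$ through even integers. By Dini's theorem,
$\psi^{p-1}\phi\ge\lambda_p\Phi_p$ with $\lambda_p\to\infty$.

Write $x=x_0(n)$ and $b_n=\E\Phi_p(x)$. In one step, $x$ changes by $O(1/m_n)$ and by a bounded factor.
Also $|\Phi_p''(y)|\le C|y-1|^{p-2}y^{-2}$. Taylor's formula and Lemma \ref{lemma energy} give
\[
b_{n+1}\le(1-\gamma_n|\eps|\lambda_p)b_n
+C\gamma_nm_n^{-1}\E\big[(|x-1|^{p-2}+m_n^{2-p})x^{-2}\big].
\]
By Young's inequality and Lemma \ref{lemma few balls}, the last term is at most
$\gamma_n(b_n+Cm_n^{-p/2})$. Hence $b_n=O(m_n^{-K})$ whenever $K<\min\{|\eps|\lambda_p-1,p/2\}$. Taking
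$p$ large proves \eqref{tail}.

Now let $p\ge2$ be arbitrary. By \eqref{tail},
$\|\mathcal R(k)\|_p\le C\delta\|Y(k)\|_p/m_k+C(\delta)m_k^{-2}$. Put $b=\max\{\alpha,1/2\}+\theta$ and
$M_n=\max_{k\le n}m_k^{-b}\|Y(k)\|_p$, and use \eqref{duhamel} with $l=0$. By Burkholder's inequality
\cite{HH}, the martingale part has norm at most $C(\sum_{k\le n}(m_n/m_k)^{2\alpha})^{1/2}\le Cm_n^b$.
Since $b>\alpha$, we get $M_n\le C(\delta)+C\delta M_n$. Choose $\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm critical} for $\alpha<1$}

Let $T=s_n$, and use \eqref{duhamel} with $l=n_0$. Take $\theta=(1-\alpha)/4$. By Lemma
\ref{lemma sublinear}, $\|(x(k)-1)^2\|_2\le Cm_k^{2\alpha-2+2\theta}$. After division by $m_n^\alpha$,
the sum in \eqref{duhamel} has $L^2$ norm at most
\[
Cm_{n_0}^{1/2-\alpha}+C\sum_{k\ge n_0}m_k^{\alpha-2+2\theta}\le Ce^{-ct_0}.
\]
Also $m_{n_0}^{-\alpha}Y(n_0)-q(n_0)=O(m_{n_0}^{1-\alpha}(x(n_0)-1)^2)$, whose $L^2$ norm is at most
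$Ce^{-ct_0}$. By \eqref{Pi}, $\|m_n^{-\alpha}Y(n)-G(T)\|_2\le Ce^{-ct_0}$. Now apply Proposition
\ref{prop gaussian}. \qed

\subsection{Proof of Theorem \ref{thm small}}

For fixed $k$,
\begin{equation}\label{spread}
m_n^{-\alpha}|\Pi_{n,k}|_2\longrightarrow0.
\end{equation}
To see this, write $\Pi_{n,k}=\Pi_{n,l}\Pi_{l,k}$ with $l$ large, and use \eqref{Pi} and \eqref{heat}.

Lemma \ref{lemma sublinear} gives $\|(x(k)-1)^2\|_2\le Cm_k^{-1+\alpha/2}$. So
$m_n^{-\alpha}\|\Pi_{n,k+1}\mathcal R(k)\|_2\le Cm_k^{-1-\alpha/2}$. For fixed $k$ the left hand side
tends to zero by \eqref{spread}, because $\mathcal R(k)$ is centered, bounded and has a finite range of
dependence. By dominated convergence, the terms $\mathcal R$ contribute $o(m_n^\alpha)$ to
\eqref{duhamel} in $L^2$. Thus, uniformly over finitely supported $f$ with $|f|_1\le1$,
\[
\ip f{Y(n)}=\sum_{k<n}\ip{f_k}{\zeta(k+1)}+o(m_n^\alpha),\qquad f_k=\Pi_{n,k+1}f.
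\]

Given $\F_k$, the $k$-th term is a sum of independent contributions of the edges, with variance
\[
\sum_{\{i,j\}}p_{ij}p_{ji}\big(f_k(i)+f_k(j)\big)^2.
\]
Replacing $p_{ij}p_{ji}$ by $1/4$ gives $d\ip{f_k}{Af_k}$, with an error of at most
$C|f_k|_2^2m_k^{-1+\alpha/2}$ in $L^1$. Next replace $\Pi$ by its main term in \eqref{Pi}, and the sum
over $k$ by an integral. After division by $m_n^{2\alpha}$, all the errors have summable bounds and tend
to zero for fixed $k$. So the conditional variances add up to
\[
m_n\int_0^{s_n}e^{(2\alpha-1)r}\ip f{AP_{2r}f}\,dr+o(m_n)=m_n\big(\ip f{g_n*f}+o(1)\big)
\]
in $L^1$. Since $g_n(0)\ge c$ and $|g_n(i)|\le g_n(0)$, this proves the covariance formula.

The fourth moment of the $k$-th term is at most $C|f_k|_2^4\le Cm_n^2/m_k^2$. By \eqref{spread} and
dominated convergence, these moments add up to $o(m_n^2)$. This is Lyapunov's condition, and the
martingale central limit theorem \cite{HH} completes the proof. \qed

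\section{Further questions}

Table \ref{table regimes} summarizes the orders of magnitude that we found.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
{\bf regime}&$\Var B_0(n)$&$\sigma_i\Corr(B_0(n),B_i(n))$\\ \hline\hline
$\alpha<1/2$&$n$&exponential decay in $|i|$\\ \hline
$\alpha=1/2$, $d\ge3$&$n$&order $|i|^{2-d}$\\ \hline
$\alpha=1/2$, $d=1,2$&$n\sqrt{\log n}$, \ $n\log\log n$&tends to $1$ for fixed $i$\\ \hline
$1/2<\alpha\le1$&$n^{2\alpha}(\log n)^{-d/2}$&$\exp(-d|i|^2/(2\alpha\log n))$\\ \hline
$n\to\infty$, then $\alpha\downarrow1$&$n^2$&$\frac2\pi\arcsin\exp(-|i|^2/(2\xi^2))$\\ \hline
\end{tabular}
\medskip
\caption{Fluctuations and correlations on $\Z^d$.}\label{table regimes}
\end{table}

The last line says nothing precise about distances much larger than $\xi$, or about $\alpha$ far from
$1$.

\begin{problem}
For fixed $\alpha>1$, what is the exact decay rate of $\Cov(\tau_0,\tau_i)$ as $|i|\to\infty$?
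\end{problem}

The nodal domains of $\Psi$ are bounded in the plane (see \cite{BG}), while unbounded ones exist when
$d\ge3$ \cite{DRRV}. Convergence of finite-dimensional distributions is too weak to transfer this to the
urns.

\begin{problem}
Let $d\ge3$, and let $\alpha>1$ be close to $1$. Do both sets $\{\tau=1\}$ and $\{\tau=-1\}$ have an
infinite component?
\end{problem}

The conservation law and the monotonicity both use that $\Z^d$ is bipartite.

\begin{problem}
What replaces Theorem \ref{thm final} on a non-bipartite lattice, such as the triangular one?
\end{problem}

\end{document}
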